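# One shear and one factorisation: short proofs of the linkage and periodic pitchfork theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** McLachlan and Offen proved two theorems on Hamiltonian boundary value problems. Their linkage theorem turns a local Lagrangian intersection problem into a critical point problem. Their periodic pitchfork theorem describes a bifurcation peculiar to integrable systems. We prove the first with one explicit shear, using no symplectic normal form. We prove the second by showing that its bifurcation equation is a product of two factors, using no singularity theory.

## 1. Known proofs and what is new

**The linkage theorem** [MO, Theorem 2.2] formalises a classical procedure [EG]: make both Lagrangians graphs, then subtract their primitives. The work lies in making them graphs simultaneously. I know three ways in which this is done.

- [MO] imports the classification of pairs of coisotropic subspaces, puts the two tangent planes in normal form, and then shears.
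- Offen [O] starts from Weinstein's Lagrangian neighbourhood theorem and chooses a suitable cotangent bundle structure. He goes on to prove a classification extending [GG], which is not reproved here.
- The textbook route constructs a common Lagrangian complement of the tangent planes, and then a symplectic basis adapted to it.

Section 2 needs no classification, neighbourhood theorem or adapted basis. In any cotangent chart, one of the shears $(q,p)\mapsto(q+tp,p)$ with $t\in\{0,1,\dots,2n\}$ already works. A rescaling then gives the theorem on exactly the stated domains, rather than only for germs.

The underlying linear fact is known. It is the existence of the "$\epsilon$-Robin map" of [BCLS], and [LW, §2] proves a version for rotations using unitary frames. Our three-line proof is the familiar argument that eigenvectors of a symmetric operator are orthogonal. The remaining steps, the inverse function theorem and the Poincaré lemma, are common to all the proofs above. The contribution here is to reduce the theorem to these ingredients.

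**The periodic pitchfork theorem** [MO, Theorem 3.2] has two arguments in [MO]; the sequels [MO2, MO3] quote the result. Both arguments assume that the boundary condition is a graph over the angle variables, and both normalise it by the splitting lemma. The first then identifies the pitchfork from Taylor coefficients, which rests on a recognition theorem such as that in [GS, Chapter II]. The second appeals to Arnold's classification of functions with $\mathbb Z/2$ symmetry.

Section 3 replaces these tools by an exact factorisation, which to my knowledge is new. It also removes the graph assumption. Section 4 adds two complements that the proofs of the theorems do not need: an explicit test for degeneracy, and a normal form for the generating function itself.

**Conventions.** Everything is $C^\infty$. A family of submanifolds $\Lambda_\mu$ is *smooth* if its total space $\{(\mu,z):z\in\Lambda_\mu\}$ is a submanifold on which the projection to $\mu$ is a submersion.

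Let $\pi:T^*N\to N$ be the projection. As in [MO], the *catastrophe set* of a family of functions $h_\mu$ is $\{(\mu,x):dh_\mu(x)=0\}$. The catastrophe set of two families of Lagrangians on which $\pi$ is injective is $\{(\mu,\pi(z)):z\in\Lambda_\mu\cap\Gamma_\mu\}$.

## 2. The linkage theorem

**Theorem A.** *Let $\Lambda_\mu,\Gamma_\mu$ be smooth families of Lagrangian submanifolds of $T^*N$, with any finite number of parameters, and let $z^*\in\Lambda_{\mu^*}\cap\Gamma_{\mu^*}$. There exist*

- *open neighbourhoods $P$ of $\mu^*$ and $V$ of $z^*$,*
- *a symplectomorphism $\Psi$ defined on $T^*(\pi(V))$, fixing $z^*$ and independent of $\mu$, and*
- *a smooth family of functions $h_\mu:\pi(V)\to\mathbb R$, for $\mu\in P$,*

*such that $\Psi(\Lambda_\mu\cap V)$ and $\Psi(\Gamma_\mu\cap V)$ are graphs of 1-forms on $\pi(V)$ that differ by $dh_\mu$. In particular, they form an intersection problem in $T^*(\pi(V))$ with the same catastrophe set as $(h_\mu)$.*

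Give $\mathbb R^n\times\mathbb R^n$ the form $\omega((q,p),(\tilde q,\tilde p))=p\cdot\tilde q-q\cdot\tilde p$.

**Lemma 1.** *If $L$ is a Lagrangian subspace, then $(q,p)\mapsto q+tp$ is injective on $L$ for all but at most $n$ real numbers $t$.*

*Proof.* For each exceptional $t$, the space $L$ contains a vector $(-tu_t,u_t)$ with $u_t\ne0$. For exceptional $s\ne t$,
$$0=\omega\big((-su_s,u_s),(-tu_t,u_t)\big)=(s-t)\,u_s\cdot u_t .$$
So the $u_t$ are nonzero, pairwise orthogonal vectors in $\mathbb R^n$, and there are at most $n$ of them. ∎

*Proof of Theorem A.* Take a chart of $N$ onto $\mathbb R^n$ centred at $\pi(z^*)$, and translate the fibre coordinate so that $z^*=(0,0)$. By Lemma 1, there is $t\in\{0,\dots,2n\}$ such that $x=q+tp$ is injective on both $T_{z^*}\Lambda_{\mu^*}$ and $T_{z^*}\Gamma_{\mu^*}$.

By the inverse function theorem, $(\mu,x)$ are local coordinates on both total spaces. So there are a box $V=\{|x|<r,\ |p|<\rho\}$ and a neighbourhood $P$ of $\mu^*$ such that, for $\mu\in P$,
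$$\Lambda_\mu\cap V=\{p=\alpha_\mu(x),\ |x|<r\},\qquad \Gamma_\mu\cap V=\{p=\beta_\mu(x),\ |x|<r\},$$
with $\alpha,\beta$ smooth in $(\mu,x)$. These graphs are Lagrangian and $\omega=\sum dp_i\wedge dx_i$, so $\alpha_\mu\cdot dx$ and $\beta_\mu\cdot dx$ are closed. By the Poincaré lemma, $\beta_\mu-\alpha_\mu$ is the gradient of the smooth family
$$f_\mu(x)=\int_0^1(\beta_\mu-\alpha_\mu)(sx)\cdot x\,ds .$$

Since $q=x-tp$, the set $\pi(V)$ is the ball of radius $r+t\rho$. Put
$$c=1+t\rho/r,\qquad \Psi(q,p)=\big(c(q+tp),\,p/c\big),\qquad h_\mu(q)=f_\mu(q/c).$$
The linear map $\Psi$ is symplectic. It sends $\Lambda_\mu\cap V$ and $\Gamma_\mu\cap V$ to the graphs of $\alpha_\mu(q/c)/c$ and $\beta_\mu(q/c)/c$ over $\{|q|<cr\}=\pi(V)$. Their difference is $\nabla h_\mu$. ∎

**Remark on the statement.** As in [MO], $\Psi$ is a linear automorphism of a cotangent chart containing $T^*(\pi(V))$. One cannot also require it to map $T^*(\pi(V))$ onto itself.

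To see this, let $\Lambda_\mu=\Gamma_\mu=C$ be the unit circle in $T^*\mathbb R$, let $z^*=(1,0)$, and suppose that such a $\Psi$ gives equal catastrophe sets. The set $\pi\Psi(C\cap V)$ is open by injectivity, and it is closed in $\pi(V)$ because it is a critical set. So it contains the component $J$ of $\pi(V)$ through $1$. Hence $\Psi(C\cap V)$ cuts the $\Psi$-invariant strip $T^*J$ into two components of infinite area. But $C\cap V$ does not, since the part of the strip outside the closed unit disc is connected. This contradicts preservation of area.

## 3. The periodic pitchfork

### Setting

Let $\phi_\mu$, $\mu\in\mathbb R$, be the time-$\tau$ maps of a smooth family of completely integrable Hamiltonian systems of dimension $2n$. Let $G_\mu$ be a smooth family of Lagrangian submanifolds. The boundary value problem is
$$z\in G_\mu,\qquad \phi_\mu(z)\in G_\mu .$$
Suppose that at $\mu=0$ a compact Liouville torus $\mathcal T$ of period $\tau$ meets $G_0$ at $z^*$, and that $T_{z^*}\mathcal T\cap T_{z^*}G_0$ is a line. We work near $(0,z^*)$.

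Like [MO], we start from the Liouville–Arnold theorem [A, §§49–50]. Near $\mathcal T$ there are symplectic action–angle coordinates $(\theta,I)$ in which the Hamiltonian is a function $H_\mu(I)$; their construction depends smoothly on $\mu$. Centre them at $z^*$ for $\mu=0$. Periodicity means $\tau\nabla H_0(0)\in2\pi\mathbb Z^n$. So with $K_\mu(I)=\tau\big(H_\mu(I)-I\cdot\nabla H_0(0)\big)$ we have, locally,
$$\phi_\mu(\theta,I)=(\theta+\nabla K_\mu(I),\,I),\qquad \nabla K_0(0)=0. \tag{1}$$

From now on $\theta$ is just a local coordinate in $\mathbb R^n$. The form (1) is preserved by rotating $\theta$ and $I$ together, so we may assume that the common tangent line is spanned by $(e_1,0)$. It is also preserved by the shear $\theta\mapsto\theta+tI$. So, as in Section 2, we may assume that $G_\mu$ and $\phi_\mu(G_\mu)$ are graphs over $\theta$. Write
$$G_\mu=\{I=\nabla g_\mu(\theta)\}.$$
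The boundary value problem becomes $b=0$, where
$$\delta(\mu,\theta)=\nabla K_\mu(\nabla g_\mu(\theta)),\qquad b(\mu,\theta)=\nabla g_\mu(\theta+\delta)-\nabla g_\mu(\theta).$$

Write vectors as $u=(u_1,u')$. A prime on a matrix denotes its lower right $(n-1)\times(n-1)$ block. For $n=1$, primed objects are empty and their determinants are $1$. A *unit* is a smooth function that is nonzero at the origin.

Put $A=\operatorname{Hess}g_0(0)$ and $B=\operatorname{Hess}K_0(0)$. The symmetric matrix $A$ has kernel $\mathbb Re_1$, so $A=\operatorname{diag}(0,A')$ with $A'$ invertible. At the origin,
$$D_\theta\delta=BA,\qquad D_\theta b=ABA=\operatorname{diag}(0,A'B'A').$$
If $B'$ is invertible, then $b'=0$ defines a surface $\Sigma$ with coordinates $\mu$ and $x=\theta_1$, on which $\partial_x\theta(0)=e_1$.

Call the problem *nondegenerate* if $B'$ is invertible and the Taylor coefficients of $\mu x$ and $x^3$ in $b_1|_\Sigma$ are nonzero. The statement in [MO] leaves "degenerate" undefined; these are the rank and coefficient conditions that its proof uses.

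**Theorem B.** *Either the problem is degenerate, or it has a pitchfork bifurcation at $(0,z^*)$. Precisely, in the nondegenerate case there are a sign $\sigma$ and local coordinates $(X,Y)\in\mathbb R\times\mathbb R^{n-1}$ on $G_\mu$, depending smoothly on $\mu$, in which the solution set is*
$$\{Y=0,\ \ X(2X^2+\sigma\mu)=0\}.$$
*This is the catastrophe set of $X^4+\sigma\mu X^2+|Y|^2$.*

*Proof.* By the fundamental theorem of calculus, $b=M\delta$, where
$$M=\int_0^1\operatorname{Hess}g_\mu(\theta+s\delta)\,ds=\begin{pmatrix}M_{11}&w^{\mathsf T}\\ w&M'\end{pmatrix},\qquad M(0)=A .$$
On $\Sigma$ we have $w\delta_1+M'\delta'=0$. Therefore, on $\Sigma$,
$$\delta'=-(M')^{-1}w\,\delta_1,\qquad b_1=m\,\delta_1,\qquad\text{where } m=M_{11}-w^{\mathsf T}(M')^{-1}w. \tag{2}$$

At the origin $m=\delta_1=0$ and $\partial_x\delta=BAe_1=0$. So the coefficients of $\mu x$ and $x^3$ in $m\delta_1$ are
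$$\partial_xm\cdot\partial_\mu\delta_1\qquad\text{and}\qquad\tfrac12\,\partial_xm\cdot\partial_x^2\delta_1, \tag{3}$$
evaluated at the origin. By nondegeneracy all three derivatives are nonzero.

Hence $(\mu,m)$ are coordinates on $\Sigma$, and $\delta_1=0$ is a regular level curve $\mu=\psi(m)$ with $\psi(0)=\psi'(0)=0\ne\psi''(0)$. Write $\psi(m)=-2\sigma m^2a(m)$ with $a$ smooth and positive, and put $X=m\sqrt{a(m)}$. Then $\mu-\psi(m)=\sigma(2X^2+\sigma\mu)$, so
$$m=\text{unit}\cdot X,\qquad \delta_1=\text{unit}\cdot(2X^2+\sigma\mu). \tag{4}$$

Regard $X$ as a function of $(\mu,\theta_1)$, and put $Y=b'$. Since $\partial_xX(0)\neq0$ and $A'B'A'$ is invertible, $(X,Y)$ are coordinates on $G_\mu$. Now (2) and (4) give the claim. ∎

The factorisation expresses the picture observed in [MO]. Where $\delta_1=0$ on $\Sigma$, equation (2) gives $\delta=0$, so the parabola consists of closed orbits. The other factor gives the middle branch.

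## 4. Two complements

### An explicit test for degeneracy

Suppose $B'$ is invertible. There is a unique vector $v$ with $v_1=1$ and $Bv\in\mathbb Re_1$. By Cramer's rule, $Bv=ke_1$ with $k=\det B/\det B'$. Put
$$\gamma=\partial_1^3g_0(0),\qquad \lambda=\partial_\mu\big|_{\mu=0}\big(v\cdot\nabla K_\mu(0)+k\,\partial_1g_\mu(0)\big).$$

**Proposition C.** *The coefficients of $\mu x$ and $x^3$ in $b_1|_\Sigma$ are $\gamma\lambda$ and $k\gamma^2/2$. Thus the problem is nondegenerate exactly when $\det B'$, $\det B$, $\gamma$ and $\lambda$ are all nonzero.*

*Proof.* We evaluate (3), whose derivation used only that $B'$ is invertible. At the origin $w=0$, $\partial_x\theta=e_1$ and $\partial_x\delta=0$. Hence $\partial_xm=\partial_xM_{11}=\gamma$.

By (2), $v\cdot\delta=u\delta_1$ on $\Sigma$ for a function $u$ with $u(0)=1$. Since $\delta_1$ and $\partial_x\delta_1$ vanish at the origin, we may replace $\delta_1$ by $v\cdot\delta$ in (3). Moreover,
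$$D_\theta(v\cdot\delta)(0)=v^{\mathsf T}BA=ke_1^{\mathsf T}A=0 .$$
So the required derivatives along $\Sigma$ equal the ordinary partial derivatives $\partial_\mu(v\cdot\delta)(0)$ and $\partial_1^2(v\cdot\delta)(0)$. By the chain rule and $Ae_1=0$, these are $\lambda$ and $k\gamma$. ∎

The test does not depend on the shear parameter $t$. Indeed, the shear does not change $K$, $I$ or the vector $(e_1,0)$. Since $dI_1$ vanishes on $T_{z^*}G_0$, the number $\gamma$ is the second derivative of $I_1$ along any curve in $G_0$ leaving $z^*$ with velocity $(e_1,0)$. Likewise, $\partial_\mu\partial_1g$ at the origin is the derivative of $I_1$ along any path $z_\mu\in G_\mu$ through $z^*$. In particular, if $G_0$ is a graph over the original angles, as in [MO], nondegeneracy can be tested without shearing.

After clearing the denominator $\det B'$, the conditions say that certain polynomials in the jets of $g$ and $K$ do not vanish. They hold for
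$$g_\mu=\theta_1^3/6+|\theta'|^2/2,\qquad K_\mu=|I|^2/2+\mu I_1.$$
They therefore hold on an open dense set of the jets allowed by our setting, so the pitchfork is the generic case.

### The generating function

Theorem B identifies the solution set. The generating function of the pair $G_\mu,\ \phi_\mu(G_\mu)$ is also induced from $\xi^4+\mu\xi^2$ as an unfolding, up to sign and a nondegenerate quadratic form.

Only here do we use the Morse lemma with parameters [H, Appendix C.6]. It states that if $\partial_yF(0,0)=0$ and $\partial_y^2F(0,0)$ is invertible, then a $u$-dependent change of $y$ brings $F(u,y)$ to the form $f(u)+\sum\pm y_j^2$. Here $f(u)$ is the value of $F(u,\cdot)$ at its critical point near $0$.

**Proposition D.** *Let $dh_\mu$ be the difference of the 1-forms whose graphs are $G_\mu$ and $\phi_\mu(G_\mu)$. If the problem is nondegenerate, then in suitable $\mu$-dependent coordinates*
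$$h_\mu=c(\mu)\pm\big(\xi^4+\nu(\mu)\xi^2\big)+\sum_{j=2}^n\pm y_j^2,\qquad \nu(0)=0\ne\nu'(0).$$

*Proof.* The manifold $\phi_\mu(G_\mu)$ consists of the points $(\eta,I)$ with $\eta=\theta+\delta$ and $I=\nabla g_\mu(\theta)$. It is a graph, so $\theta\mapsto\eta$ is a local diffeomorphism. Up to a function of $\mu$,
$$h_\mu(\eta)=g_\mu(\eta)-g_\mu(\theta)-I\cdot\delta+K_\mu(I), \tag{5}$$
because at fixed $\mu$ the differential of the right side is $(\nabla g_\mu(\eta)-I)\cdot d\eta=b\cdot d\eta$.

The Hessian of $h_0$ at the origin is $ABA(\mathrm{Id}+BA)^{-1}$. It is symmetric with kernel $\mathbb Re_1$, so its lower right block is invertible. The Morse lemma in $\eta'$ gives $h=f(\mu,\eta_1)+\sum\pm y_j^2$, where $f=h|_\Sigma$. Since $\partial_x\eta_1(0)=1$, we may use $(\mu,X)$ as the variables of $f$. Put $S=2X^2+\sigma\mu$. Then
$$\partial_Xf=b_1\,\partial_X\eta_1=\text{unit}\cdot XS. \tag{6}$$

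On the curve $S=0$ we have $\nabla K_\mu(I)=\delta=0$. As $B$ is invertible, this determines $I=I^*(\mu)$ smoothly. By (5), $f$ equals $c_0(\mu):=K_\mu(I^*(\mu))$ on that curve. Hence $f-c_0=SE$ with $E$ smooth.

On the same curve, (6) gives $4XE=0$, so $E$ vanishes there by continuity. Thus $f-c_0=\kappa S^2$ with $\kappa$ smooth. Equation (6) at $\mu=0$ shows that $\kappa$ is a unit.

So $f=c_0\pm W^2$, where $W=|\kappa|^{1/2}S$. At the origin $W=\partial_XW=0$, $\partial_X^2W>0$ and $\partial_\mu W\ne0$. The Morse lemma gives $W=\xi^2+\nu(\mu)/2$ with $\nu(0)=0\neq\nu'(0)$. Squaring finishes the proof. ∎

## References

[A] V. I. Arnold, *Mathematical Methods of Classical Mechanics*, 2nd ed., Springer, 1989.

[BCLS] G. Berkolaiko, G. Cox, Y. Latushkin, S. Sukhtaiev, *The Duistermaat index and eigenvalue interlacing for self-adjoint extensions of a symmetric operator*, arXiv:2311.06701.

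[EG] Y. Eliashberg, M. Gromov, *Lagrangian intersection theory: finite-dimensional approach*, Amer. Math. Soc. Transl. (2) 186, 1998.

[GG] M. Golubitsky, V. Guillemin, *Contact equivalence for Lagrangian manifolds*, Adv. Math. 15 (1975).

[GS] M. Golubitsky, D. Schaeffer, *Singularities and Groups in Bifurcation Theory I*, Springer, 1985.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

[LW] T.-K. Lee, M.-T. Wang, *Almost isoclinic Lagrangian submanifolds*, arXiv:2608.14444.

[MO] R. I. McLachlan, C. Offen, *Bifurcation of solutions to Hamiltonian boundary value problems*, Nonlinearity 31 (2018); arXiv:1710.09991.

[MO2] R. I. McLachlan, C. Offen, *Preservation of bifurcations of Hamiltonian boundary value problems under discretisation*, arXiv:1804.07468.

[MO3] R. I. McLachlan, C. Offen, *Symplectic integration of boundary value problems*, arXiv:1804.09042.

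[O] C. Offen, *Local intersections of Lagrangian manifolds correspond to catastrophe theory*, arXiv:1811.10165.
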